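\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Agnostic Tomography of Product States in Any Local Dimension by Filtered Partial Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We propose the filtered partial trace estimator of the mixed product state closest to an arbitrary state of $n$ sites of dimension $d$. It measures single sites of single copies and runs in time polynomial in $n$, $d$ and $1/\varepsilon$. Its error in trace distance is $O(\opt\cdot\log(1/\opt)/\log\log(1/\opt))+\varepsilon$, where $\opt$ is the error of the best product state and the implied constant depends on neither $n$ nor $d$. The best earlier guarantee was for $d=2$, with error $O(\opt\cdot\log(1/\opt))+\varepsilon$. Our rate matches the known statistical query lower bound. It also holds for product distributions over any finite alphabet and for product channels. Finally, we extend learning from untrusted batches to quantum states, at the classical polynomial time rate.
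\end{abstract}

\textit{Key words:} Agnostic tomography; Grothendieck inequality; Partial trace; Product state; Robust statistics

\section{Introduction}

Product models are the first approximation in many fields. In physics they are the trial states of mean-field theory. In quantum engineering they describe a device whose components suffer independent noise. In statistics they express independence of the coordinates of a random vector. Such a model is rarely exact, so one wants an estimator that does nearly as well as the best member of the model, whatever the truth may be. For quantum states this task is called \textit{agnostic tomography} (Grewal et al.\ (2026)).

Much is known when the model consists of \textit{pure} product states and the loss is measured by fidelity; see Bakshi et al.\ (2025) for qubits and Bao, Helsen and Nguyen (2026) for general local dimension. Those results do not cover mixed product states. For mixed states, the hypothesis selection method of B\u{a}descu and O'Donnell (2021) attains the best possible order of error with polynomially many copies, but in exponential time.

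We consider an unknown density matrix $\rho$ on $(\mathbb{C}^d)^{\otimes n}$ and the model
\begin{equation}\label{eq:model}
\sigma^{\otimes}:=\sigma_1\otimes\cdots\otimes\sigma_n,
\end{equation}
where each $\sigma_i$ is a $d\times d$ density matrix. Let $\opt$ be the trace distance from $\rho$ to the model. The aim is to find, in polynomial time, a product state whose distance to $\rho$ is nearly linear in $\opt$ and independent of $n$ and $d$. When $\rho$ is diagonal, this is the problem of robustly learning a product distribution over an alphabet of size $d$.

The natural estimator takes the partial trace of $\rho$ onto each site and multiplies the results. Linton and Tang (2022) analysed this estimator for Kronecker product covariance matrices. It is sensitive to misspecification. For example, let
\[
\rho=(1-\alpha)|0\rangle\langle0|^{\otimes n}+\alpha|1\rangle\langle1|^{\otimes n}.
\]
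Then $\opt\le\alpha$, but the product of the partial traces is at distance at least $1-\alpha-(1-\alpha)^n$ from $\rho$. This is close to one when $1/n\ll\alpha\ll1$.

Diakonikolas et al.\ (2016) obtained error $O(\sqrt{\opt\log(1/\opt)})$ in polynomial time for binary product distributions. The closest work to ours is Arulandu, Diakonikolas, Kane and Li (2025), who asked for a polynomial time algorithm with near-optimal error for mixed product states. They obtained $O(\opt\log(1/\opt))+\varepsilon$ for qubits and for binary distributions. They also proved that efficient statistical query algorithms cannot reach $o(\opt\log(1/\opt)/\log\log(1/\opt))$. Their theorems leave two questions unanswered. The first is which of these two rates is the true one. The second is whether such a rate is possible for general $d$. Their method begins by converting the state into classical data through fixed measurements. A fixed measurement on a $d$-level system can shrink trace distances by a factor of order $\sqrt d$ (Matthews, Wehner and Winter (2009)), which is an obstacle to any bound that is free of $d$.

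In this article we answer both questions. Our estimator has error
\[
O\left(\opt\cdot\frac{\log(1/\opt)}{\log\log(1/\opt)}\right)+\varepsilon
\]
for all $n$ and $d$, with an absolute constant. It runs in polynomial time and uses only projective measurements of single sites. It is also a statistical query algorithm, so the lower bound above is attained.

We take partial traces of a filtered state $K\rho K^\dagger$, where $K$ damps the extreme values of observables whose variance is too large for a product state. Filtering of this kind is due to Diakonikolas et al.\ (2016) for classical data. Jain and Orlitsky (2020) used Grothendieck's inequality to find the offending direction, and we need a weighted noncommutative version of that step. The main new difficulty is that the observables do not commute, so the filter cannot be applied to recorded outcomes. We resolve it by choosing the filter so that $K$ is a multiple of an average of product unitaries. The multiple is at most $e$, however many steps are taken. The partial traces of $K\rho K^\dagger$ can then be estimated from single site measurements of $\rho$ itself.

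Section \ref{sec:model} sets out the model and a norm in which its factors are identified. Section \ref{sec:est} constructs the estimator and Section \ref{sec:rate} states its rate. Section \ref{sec:app} treats product distributions, untrusted batches and channels, and Section \ref{sec:concl} concludes. Appendix \ref{sec:A} contains the proofs, which use three auxiliary lemmas collected in Appendix \ref{sec:B}.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms. The trace distance between two states is half the trace norm of their difference. For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. For a state $\omega$ of $n$ sites, $\omega_i$ and $\omega_{ij}$ are its partial traces onto site $i$ and onto sites $i,j$.

A \textit{tuple} is a list $H=(H_1,\ldots,H_n)$ of Hermitian $d\times d$ matrices. We also write $H$ for the observable $\sum_iH_i$, in which $H_i$ acts on site $i$. The symbols $\Pb_\omega$ and $\var_\omega$ refer to the outcome of measuring an observable in the state $\omega$. Under a product state, the outcome of $H$ is a sum of $n$ independent variables. The set of tuples of density matrices is $\cD$. A \textit{product unitary} is a tensor product of $n$ unitary $d\times d$ matrices.

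Logarithms are natural, $a\vee b:=\max(a,b)$, and $n,d\ge2$. All constants, including those in $O(\cdot)$, are absolute. Running time counts operations on real numbers. Diagonalising a matrix of polynomial size and drawing from a standard distribution count as polynomial time steps. Convex programs are solved only to inverse polynomial accuracy, for example by the ellipsoid method (Gr\"otschel, Lov\'asz and Schrijver (1988)).

\section{The Model and Identification}\label{sec:model}

We allow linear restrictions on the factors in \eqref{eq:model}. Let $\cC\subseteq\cD$ be the set of admitted tuples, and put
\[
\opt:=\min_{\sigma\in\cC}\tfrac12\|\rho-\sigma^\otimes\|_1 .
\]
The leading case is $\cC=\cD$. We treat two settings together. For $0<\eta\le1$ let $u:=\log(e^e/\eta)\ge e$, and define
\[
\begin{array}{lll}
\text{Setting (a):}& b:=1,& L(\eta):=u/\log u;\\[2pt]
\text{Setting (b):}& b:=n^{-1/2},& L(\eta):=\sqrt u .
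\end{array}
\]
Setting (a) is for estimating the whole state and Setting (b) is for estimating the individual factors. Put $r(\eta):=\eta L(\eta)$. In both settings $1\le L\le u$, the function $L$ is nonincreasing and $r$ is nondecreasing.

Each factor of \eqref{eq:model} is a partial trace of $\sigma^\otimes$, so the model is identified. We need a quantitative version of this fact. For $\nu\in\cD$ and a tuple $x$, define
\begin{equation}\label{eq:K}
\cK(\nu):=\Big\{H:\ \max_i\|H_i\|\le b,\ \sum_i\tr(\nu_iH_i^2)\le1\Big\},\qquad
\|x\|_\nu:=\max_{H\in\cK(\nu)}\sum_i\tr(x_iH_i).
\end{equation}
This is a norm, it is computed by a convex program, and $\|x\|_\nu\le\sum_i\|x_i\|_1$. In Setting (b) the second constraint is implied by the first, so that
\begin{equation}\label{eq:normb}
\|x\|_\nu=n^{-1/2}\sum_i\|x_i\|_1 .
\end{equation}

\begin{lemma}\label{lem:ident}
In Setting (a), $\|x^\otimes-\nu^\otimes\|_1\le2\|x-\nu\|_\nu$ for all $x,\nu\in\cD$.
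\end{lemma}

The proof splits $x-\nu$ into a trace norm part and a quadratic part. He et al.\ (2026) used such a splitting to approximate the trace distance between product states; see Avital et al.\ (2026) for the classical distance. We give a short proof of the version that we need.

\section{Estimation}\label{sec:est}

Fix a trial level $0<\eta\le1/12$ for the misspecification, and set
\[
\tau:=128L(\eta),\qquad R:=n^2,\qquad s:=\frac1{R\tau^2}.
\]

\subsection{The Filter}

For real $y$ define
\[
g(y):=y^2-\dist(y,2\tau\mathbb{Z})^2,\qquad f(y):=e^{-sg(y)}.
\]
Then
\begin{equation}\label{eq:g}
g=0\text{ on }[-\tau,\tau],\qquad 0\vee(y^2-\tau^2)\le g(y)\le y^2 .
\end{equation}
A \textit{filter of length} $t$ is an operator $K=F_t\cdots F_1$, where $F_l=f(H^{(l)}-m_l)$ for a known tuple $H^{(l)}$ and a known number $m_l$. Since $0\preceq F_l\preceq I$, we have $\|K\|\le1$. The corresponding filtered state is
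\[
\omega:=K\rho K^\dagger/p,\qquad p:=\tr(K\rho K^\dagger).
\]
This state is never prepared. The next lemma shows how to estimate its partial traces.

\begin{lemma}\label{lem:sim}
Let $K$ be a filter of length at most $R$. There is a polynomial time procedure that measures each site of $O(n^6d^8\eta^{-2}\log(nd/\delta))$ copies of $\rho$ in an orthonormal basis and returns density matrices $\nu_i$ and $\nu_{ij}$. If $p\ge3/4$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:acc}
\max_i\|\nu_i-\omega_i\|_1\vee\max_{i<j}\|\nu_{ij}-\omega_{ij}\|_1\le\frac{\eta}{3n^2}.
\end{equation}
\end{lemma}

Replacing an operator by a randomly sampled unitary is a known device in quantum algorithms (Zeng, Sun and Yuan (2021), Faehrmann et al.\ (2022)). Its cost usually grows exponentially with the number of operators that are composed. Our choice of $g$ and $s$ keeps the total cost bounded.

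\subsection{The Choice of Observable}

Given the estimates, define the quadratic form
\begin{equation}\label{eq:Q}
Q(H):=2\sum_{i<j}\tr\big[(\nu_{ij}-\nu_i\otimes\nu_j)(H_i\otimes H_j)\big].
\end{equation}
It estimates the part of $\var_\omega(H)$ that is due to correlation between sites. We look for an element of $\cK(\nu)$ at which $|Q|$ is large.

\begin{lemma}\label{lem:round}
There is a randomised polynomial time procedure that returns $H\in\cK(\nu)$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:round}
\max_{G\in\cK(\nu)}|Q(G)|\le5000\,|Q(H)|+4\eta .
\end{equation}
\end{lemma}

Without the weighted constraint in \eqref{eq:K}, this is a form of the noncommutative Grothendieck inequality of Pisier (1978) and Haagerup (1985), which Naor, Regev and Vidick (2014) made algorithmic. We adapt the classical truncation proof (see Alon and Naor (2006)) so that it respects both constraints.

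\subsection{The Estimator}

The procedure $\mathrm{Filter}(\eta)$ starts with $K_0:=I$ and repeats the following steps for $t=0,\ldots,R-1$, always with fresh copies.

\begin{enumerate}
\item Apply Lemma \ref{lem:sim} to $K_t$, obtaining $\nu=(\nu_1,\ldots,\nu_n)$ and the $\nu_{ij}$.
\item Apply Lemma \ref{lem:round}, obtaining $H\in\cK(\nu)$.
\item If $|Q(H)|\le400\eta\tau^2$, stop and return $\nu$.
\item Otherwise estimate $\Pb_\rho(H\le j)$ to within $1/6$ for all integers $|j|\le n$, by measuring each $H_i$ on its site. Let $m$ be the least $j$ whose estimate is at least $1/2$, or $m:=n$ if there is none. Set $K_{t+1}:=f(H-m)K_t$.
\end{enumerate}
If the loop ends without stopping, the last $\nu$ is returned. Step 4 needs $O(\log(n/\delta))$ copies to succeed with probability $1-\delta$. When it succeeds,
\begin{equation}\label{eq:med}
\Pb_\rho(H\le m)\ge1/3,\qquad \Pb_\rho(H>m-1)\ge1/3,\qquad |m|\le n .
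\end{equation}

Since $\opt$ is unknown, we combine several trial levels in the manner of Lepski (1991). Let $0<\varepsilon\le1/24$ and $\eta_k:=2^{-k}/12$, and let $\bar k$ be the least $k$ with $\eta_k\le\varepsilon$. For $k=0,\ldots,\bar k$, let $\nu^{(k)}$ be the output of $\mathrm{Filter}(\eta_k)$, and define the convex function
\[
\Phi_k(x):=\max_{0\le l\le k}\frac{\|x-\nu^{(l)}\|_{\nu^{(l)}}}{10^6\,r(\eta_l)} .
\]
By convex programming, find $x^{(k)}\in\cC$ and a number $\phi_k$ with $\Phi_k(x^{(k)})\le\phi_k\le\min_{\cC}\Phi_k+1$. Let $\hat k$ be the largest $k$ with $\phi_k\le2$, or $\hat k:=0$ if there is none. The \textit{filtered partial trace estimator} is $\hat\sigma:=x^{(\hat k)}$.

For an overall failure probability $\delta$, each use of Steps 1, 2 and 4 is run with failure probability $\delta/(3R(\bar k+1))$.

\section{The Rate of Convergence}\label{sec:rate}

We need one assumption on the data and one on the model.

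\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(i)]
\item The data are independent copies of a state $\rho$ on $(\mathbb{C}^d)^{\otimes n}$.
\item $\cC$ is the intersection of $\cD$ with a given affine subspace that contains $(I/d,\ldots,I/d)$.
\end{enumerate}
\end{assumption}

Part (i) places no restriction on $\rho$. Part (ii) serves only to make the minimisation of $\Phi_k$ a routine convex program. We assume nothing about the ranks or eigenvalues of the factors.

A \textit{quantum statistical query} of tolerance $\gamma$ names an observable $O$ with $\|O\|\le1$ and receives an arbitrary number within $\gamma$ of $\tr(O\rho)$ (Arunachalam, Grilo and Yuen (2020)).

\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass} holds, and let $0<\varepsilon\le1/24$ and $0<\delta<1$. The estimator $\hat\sigma\in\cC$ uses
\[
O\big(n^8d^8\varepsilon^{-2}\log(nd/(\varepsilon\delta))\big)
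\]
copies of $\rho$, measures each site of each copy in an orthonormal basis, and runs in time polynomial in $n$, $d$, $1/\varepsilon$ and $\log(1/\delta)$. There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[(i)]
\item In Setting (a), with probability at least $1-\delta$,
\[
\tfrac12\|\hat\sigma^\otimes-\rho\|_1\le C\,\alpha\,\frac{\log(e^e/\alpha)}{\log\log(e^e/\alpha)},\qquad\alpha:=\opt\vee\varepsilon .
\]
\item In Setting (b), let $\sigma\in\cC$ and suppose that $\alpha:=\frac12\|\rho-\sigma^\otimes\|_1\vee\varepsilon\le1/24$. With probability at least $1-\delta$,
\[
\frac1n\sum_{i=1}^n\|\hat\sigma_i-\sigma_i\|_1\le C\,\alpha\sqrt{\frac{\log(1/\alpha)}{n}} .
\]
\item Parts (i) and (ii) remain true when the copies are replaced by $O(n^4d^4\log(1/\varepsilon))$ quantum statistical queries of tolerance $\varepsilon/(48n^2d^2)$.
\end{enumerate}
\end{thm}

Replacing $\varepsilon$ by a small multiple of $\varepsilon/\log(1/\varepsilon)$ turns part (i) into the bound stated in the introduction. The local dimension affects the cost of the estimator but not its error.

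Arulandu et al.\ (2025) proved the following for $n$ qubits. Any quantum statistical query algorithm that learns a mixed product state to trace distance $o(\opt\log(1/\opt)/\log\log(1/\opt))$ needs either $n^{\omega(1)}$ queries or a query of tolerance $n^{-\omega(1)}$, even if $\opt$ is known. A qubit embeds in every larger site. Hence parts (i) and (iii) give the optimal order of error for efficient algorithms of this type, for every $d\ge2$.

The factor $\log(1/\opt)/\log\log(1/\opt)$ has a simple source. Under a product state, an observable in $\cK(\nu)$ has Poisson type tails, and this factor is the point at which those tails fall below a power of $\opt$. In Setting (b) the tails are Gaussian, which gives the square root in part (ii).

There is a price in adaptivity. The qubit algorithm of Arulandu et al.\ (2025) has two rounds of measurement, whereas ours has up to $2n^2$ when the trial levels are run in parallel. We have not tried to optimise the constants or the exponents.

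\section{Applications}\label{sec:app}

We now specialise $\cC$ in three ways.

\subsection{Product Distributions}

\begin{corollary}\label{cor:class}
Let $P$ be any distribution on $\{1,\ldots,d\}^n$, at total variation distance $\opt$ from the product distributions. Given independent samples from $P$, a classical algorithm running in time polynomial in $n$, $d$, $1/\varepsilon$ and $\log(1/\delta)$ returns, with probability at least $1-\delta$, a product distribution within total variation distance $C\,r(\opt\vee\varepsilon)$ of $P$. Here $r$ is as in Setting (a).
\end{corollary}

The constant does not depend on the alphabet size. For $d=2$ the rate matches the classical statistical query lower bound of Arulandu et al.\ (2025).

\subsection{Untrusted Batches}

Suppose that many suppliers each deliver a batch of $n$ copies of one $d$-level state. Independently across suppliers, a batch is replaced with small probability by a fixed but arbitrary state, which may be entangled. This is a quantum form of the problem of Qiao and Valiant (2018).

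\begin{corollary}\label{cor:batch}
Let $\varepsilon\le\alpha\le1/24$, and suppose that $\rho$ is within trace distance $\alpha$ of $\sigma_1^{\otimes n}$ for some density matrix $\sigma_1$. With the resources of Theorem \ref{thm:main} one can find $\hat\sigma_1$ such that, with probability at least $1-\delta$,
\[
\|\hat\sigma_1-\sigma_1\|_1\le C\alpha\sqrt{\log(1/\alpha)/n}.
\]
\end{corollary}

For probability vectors this rate was obtained by Jain and Orlitsky (2020), with far fewer batches and against a stronger adversary; see also Chen, Li and Moitra (2020). Kamath et al.\ (2026) showed that efficient statistical query algorithms cannot improve its order when $n\ge\log(1/\alpha)$. Corollary \ref{cor:batch} shows that quantum states admit the same rate.

\subsection{Product Channels}

Let $\mathcal N$ be any channel on $n$ sites of dimension $d_0$. Its Choi state is obtained by applying $\mathcal N$ to halves of $n$ maximally entangled pairs. We regard each pair as one site of dimension $d=d_0^2$.

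\begin{corollary}\label{cor:chan}
Measure the distance between channels by the trace distance of their Choi states, and let $\opt$ be the distance from $\mathcal N$ to the product channels. With polynomially many uses of $\mathcal N$ and in polynomial time one can find, with probability at least $1-\delta$, a product channel within distance $C\,r(\opt\vee\varepsilon)$ of $\mathcal N$. Here $r$ is as in Setting (a).
\end{corollary}

\section{Concluding Remarks}\label{sec:concl}

Partial traces of a filtered state give a polynomial time estimator of the closest product state, with an error that depends on neither the number of sites nor their dimension. The rate is optimal among efficient statistical query algorithms, and single site measurements suffice to attain it.

Two questions remain. We do not know whether a bounded number of rounds of single site measurements can give an error independent of $d$. We also do not know whether the same rate can be attained efficiently with a number of copies close to the number of parameters, which is of order $nd^2$.

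\appendix

\section{Appendix}\label{sec:A}

\subsection{Proof of Lemma \ref{lem:ident}}

\begin{proof}
Let $\Delta:=\|x-\nu\|_\nu$. We may assume $\Delta<1$, since the left side of the inequality is at most 2. Put $p_1(H):=\max_i\|H_i\|$ and $p_2(H):=(\sum_i\tr\nu_iH_i^2)^{1/2}$. The seminorm $p_2$ comes from the real bilinear form
\[
(H,G)\mapsto\sum_i\tfrac12\tr[H_i(G_i\nu_i+\nu_iG_i)].
\]
The functional $(H,H)\mapsto\sum_i\tr(x_i-\nu_i)H_i$ is bounded by $\Delta\max(p_1(H),p_2(H))$. By the Hahn--Banach theorem it extends to all pairs $(H,H')$, with bound $\Delta\max(p_1(H),p_2(H'))$. Representing the two components of the extension gives tuples $A$ and $G$ with
\[
x_i-\nu_i=A_i+\tfrac12(G_i\nu_i+\nu_iG_i),\qquad a+\ell\le\Delta .
\]
Here $a:=\sum_i\|A_i\|_1$, $\ell_i^2:=\tr\nu_iG_i^2$ and $\ell^2:=\sum_i\ell_i^2$.

Let $v_i:=\nu_i^{1/2}$ and $w_i:=(I+G_i/2)v_i$. Then $\|v_i\|_2=1$ and $\|w_i-v_i\|_2=\ell_i/2<1$, so $w_i\ne0$. Put $y_i:=w_iw_i^\dagger$ and $z_i:=y_i/\tr y_i$. We have $x_i-y_i=A_i-G_i\nu_iG_i/4$ and $\|y_i-z_i\|_1=|\tr y_i-1|\le\|x_i-y_i\|_1$. Replacing one tensor factor at a time gives
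\[
\|x^\otimes-z^\otimes\|_1\le\sum_i\|x_i-z_i\|_1\le2\sum_i\|x_i-y_i\|_1\le2a+\ell^2/2 .
\]

Regarded as vectors in $\mathbb{C}^d\otimes\mathbb{C}^d$, the matrices $v_i$ and $w_i/\|w_i\|_2$ are purifications of $\nu_i$ and $z_i$. Let $c_i$ be the modulus of their inner product. Then $1-c_i^2$ is the squared distance from $v_i$ to the line through $w_i$, so it is at most $\ell_i^2/4$. The partial trace contracts the trace norm, whence
\[
\|z^\otimes-\nu^\otimes\|_1\le2\Big(1-\prod_ic_i^2\Big)^{1/2}\le2\Big(\sum_i(1-c_i^2)\Big)^{1/2}\le\ell .
\]
The two bounds add up to $2a+\ell^2/2+\ell\le2\Delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sim}}

\begin{proof}
We first write $f$ as a multiple of an average of characters. The Fourier series of $y^2$ on $[-1,1]$ gives, for all real $y$,
\[
\dist(y,2\tau\mathbb{Z})^2=\tau^2\sum_{k\in\mathbb{Z}}w_k\,e^{\ii\pi k(y/\tau+1)},\qquad
w_0=\frac13,\quad w_k=\frac{2}{\pi^2k^2}\ \ (k\ne0).
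\]
The weights $w_k$ sum to one. Let $J$ be the sum of a $\mathrm{Poisson}(s\tau^2)$ number of independent integers with law $(w_k)$. Let $Z$ be an independent standard normal variable. Then
\[
\E e^{\ii\pi J(y/\tau+1)}=\exp\big(s\dist(y,2\tau\mathbb{Z})^2-s\tau^2\big),\qquad \E e^{\ii\sqrt{2s}Zy}=e^{-sy^2}.
\]
Since $s\tau^2=1/R$, multiplying the two identities yields
\begin{equation}\label{eq:fourier}
f(y)=e^{1/R}\,\E\big[(-1)^Je^{\ii\xi y}\big],\qquad\xi:=\sqrt{2s}\,Z+\pi J/\tau .
\end{equation}

For a tuple $H$, the operator $(-1)^Je^{\ii\xi(H-m)}$ is a product unitary. Apply \eqref{eq:fourier} independently to the $t\le R$ factors of $K$. This gives $K=e^{t/R}\,\E U$ for a random product unitary $U$ that can be sampled in polynomial time. If $U'$ is an independent copy of $U$ and $O$ is any product unitary, then
\[
\tr(OK\rho K^\dagger)=e^{2t/R}\,\E\tr(\rho\,U'^\dagger OU).
\]
The operator $U'^\dagger OU$ is again a product unitary. Measure each site in an eigenbasis of the corresponding factor, and multiply the observed eigenvalues together and by $e^{2t/R}$. The result has mean $\tr(OK\rho K^\dagger)$ and modulus at most $e^2$.

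Let $S$ be a set of one or two sites, with total dimension $d_S\le d^2$. The $d_S^2$ tensor products of clock-and-shift matrices on $S$ are unitary and orthogonal, and they include $I$. Denote them by $O$. The partial trace $A$ of $K\rho K^\dagger$ onto $S$ equals $d_S^{-1}\sum_O\tr(OK\rho K^\dagger)O^\dagger$. There are at most $n^2d^4$ such coefficients over all $S$. By Hoeffding's inequality, the stated number of copies gives all of them to within
\[
\gamma:=\eta/(12n^2d^2),
\]
with probability at least $1-\delta$.

On this event we obtain a Hermitian $\hat A$ with $\|\hat A-A\|_2\le d\gamma$. From $O=I$ we obtain a real $\hat p$ with $|\hat p-p|\le\gamma$. If $p\ge3/4$, then $\hat p\ge1/2$, and
\[
\|\hat A/\hat p-A/p\|_2\le2d\gamma+2\gamma\le4d\gamma .
\]
The procedure returns the density matrix nearest to $\hat A/(\hat p\vee\frac12)$ in Frobenius norm. Projection onto a convex set that contains $A/p$ does not increase the error. The error in trace norm is therefore at most $4d^2\gamma=\eta/(3n^2)$.
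\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}

\begin{proof}
Write $N(X):=\sum_i\tr\nu_iX_i^2$, and let $B$ be the symmetric bilinear form with $B(X,X)=Q(X)$. Call a random tuple $X$ \textit{admissible} if $\E X_i^2\preceq b^2I$ for all $i$ and $\E N(X)\le1$. Let $V$ be the supremum of $|\E Q(X)|$ over admissible $X$. Constant tuples in $\cK(\nu)$ are admissible, so $\max_{\cK(\nu)}|Q|\le V$.

The constraints and $\E Q(X)$ depend linearly on the second moment matrix of the $nd^2$ real coordinates of $X$. Every positive semidefinite matrix is the covariance of a centred Gaussian vector. Hence two semidefinite programs, one for each sign, yield an admissible centred Gaussian tuple $X$ with $|\E Q(X)|\ge V-\eta$. Both feasible sets are bounded and have an interior point.

We need two fourth moment bounds. Fix $i$ and write $X_i=\sum_k\zeta_kA_k$, with independent standard normal $\zeta_k$ and Hermitian $A_k$. Put $\Gamma:=\E X_i^2=\sum_kA_k^2\preceq b^2I$. Wick's formula gives
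\[
\E X_i^4=\Gamma^2+\sum_kA_k\Gamma A_k+\sum_{k,l}A_kA_lA_kA_l .
\]
The second term minus the third equals $\frac12\sum_{k,l}[A_k,A_l]^\dagger[A_k,A_l]\succeq0$. Hence $\E X_i^4\preceq3b^2\Gamma$. Next, two nonnegative quadratic forms $q_1,q_2$ of a centred Gaussian vector satisfy $\E q_1q_2\le3\,\E q_1\E q_2$. Apply this to $N(X)$ and $\|X_iv\|^2$, for each vector $v$. This gives $\E[N(X)X_i^2]\preceq3\Gamma$.

We now truncate. If $N(X)\le625$, let $Y_i$ be $X_i$ with its eigenvalues clipped to $[-25b,25b]$. Otherwise let $Y:=0$. Then $Y/25\in\cK(\nu)$. In either case the remainder $Z:=X-Y$ satisfies
\[
Z_i^2\preceq\frac{b^{-2}X_i^4+N(X)X_i^2}{625}.
\]
Taking expectations gives $\E Z_i^2\preceq\frac6{625}\E X_i^2\preceq\frac1{100}\E X_i^2$. So $10Z$ is admissible. The tuples $(X\pm10Z)/2$ are admissible too, because $((A\pm A')/2)^2\preceq(A^2+A'^2)/2$ for Hermitian $A,A'$. The identity
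\[
B(X,10Z)=Q\big((X+10Z)/2\big)-Q\big((X-10Z)/2\big)
\]
then shows that $|\E B(X,Z)|\le V/5$. Therefore
\[
|\E Q(Y)|\ge|\E Q(X)|-2|\E B(X,Z)|-|\E Q(Z)|\ge0.59\,V-\eta .
\]

If $V\le4\eta$, then \eqref{eq:round} holds for every $H$. Otherwise $\E|Q(Y/25)|\ge V/2500$. Since $|Q(Y/25)|\le V$ always, the event $|Q(Y/25)|\ge V/5000$ has probability at least $1/5000$. The procedure returns the best of $O(\log(2/\delta))$ independent draws of $Y/25$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The proof has three stages. Lemma \ref{lem:step} analyses one pass through the loop, Theorem \ref{thm:fixed} analyses one trial level, and the last stage combines the levels.

\subsubsection{Lemma \ref{lem:step}}

\begin{lemma}\label{lem:step}
Let $\eta\le1/12$ and $\sigma\in\cD$. Let $\omega$ be a state, and suppose that
\[
\|\rho-\sigma^\otimes\|_1\le\eta,\qquad\|\omega-\sigma^\otimes\|_1\le6\eta .
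\]
Suppose that the estimates satisfy \eqref{eq:acc}, that $H\in\cK(\nu)$ satisfies \eqref{eq:round}, and that $m$ is any number satisfying \eqref{eq:med}. Put $q:=|Q(H)|$.
\begin{enumerate}[(i)]
\item We have $\tr[\sigma^\otimes g(H-m)]\le\eta^2$.
\item If $q\le400\eta\tau^2$, then $\|\sigma-\nu\|_\nu\le10^6\,r(\eta)$.
\item If $q>400\eta\tau^2$, then $\tr[\omega\,g(H-m)]\ge8\eta\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any $G\in\cK(\nu)$. Let $X_G$ and $Y_G$ be the outcomes of $G-\tr(\sigma^\otimes G)$ in the states $\sigma^\otimes$ and $\omega$, respectively. Then $\E X_G=0$, and the two laws are within total variation distance $3\eta$.

\medskip
\textit{Step 1: tails under the product state.} We claim that $w:=\sum_i\tr\sigma_iG_i^2\le16$. Consider the positive observable $W:=\sum_iG_i^2$. By \eqref{eq:acc}, $\tr(\omega W)\le1+\eta\le2$. Markov's inequality gives $\Pb_\omega(W\ge8)\le1/4$, and hence $\Pb_{\sigma^\otimes}(W\ge8)\le1/2$. Under $\sigma^\otimes$, the outcome of $W$ is a sum of independent variables in $[0,1]$, so its variance is at most its mean $w$. If $w>16$, Chebyshev's inequality would give $\Pb_{\sigma^\otimes}(W<8)\le4/w<1/4$. This is a contradiction, and the claim follows.

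Thus $X_G$ is a sum of independent centred variables bounded by $2$, with total variance at most $16$. Put $a:=\tau/2=64L$, where $L=L(\eta)$. For $y\ge a$, Lemma \ref{lem:bennett} gives $\Pb(|X_G|\ge y)\le2e^{-\lambda y}$ with the following values of $\lambda$.
\begin{itemize}
\item In Setting (a) the tail is at most $2(8e/y)^{y/2}$, and $a\ge8e^2L$. We take $\lambda:=\frac12\log(eL)$. Since $\log u\le\sqrt u$, we have $\log L\ge\frac12\log u$, so $\lambda a\ge32L\log L\ge16u$.
\item In Setting (b) the tail is at most $2e^{-y^2/2}$. We take $\lambda:=a/2$, so $\lambda a\ge16u$ again.
\end{itemize}
In both settings $\lambda\ge1/2$ and $a+4\le68u$. Integrating the tail gives
\begin{equation}\label{eq:tail}
\E\big[X_G^2\mathbf 1\{|X_G|>\tau/2\}\big]\le2(a+4)^2e^{-\lambda a}\le2(68u)^2e^{-16u}\le\tfrac14e^{-2u}\le\tfrac14\eta^2 .
\end{equation}
So Lemma \ref{lem:scalar} applies to the pair $X_G,Y_G$.

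\medskip
\textit{Step 2: part (i).} Let $c:=m-\tr(\sigma^\otimes H)$. Under $\sigma^\otimes$, both events in \eqref{eq:med} have probability at least $1/3-\eta/2>1/4$. Chebyshev's inequality gives $\Pb(|X_H|\ge8)\le1/4$. Hence $|c|\le9\le\tau/2$. If $g(X_H-c)\ne0$, then $|X_H|>\tau/2$, and so $g(X_H-c)\le(X_H-c)^2\le4X_H^2$. Part (i) follows from \eqref{eq:tail}.

\medskip
\textit{Step 3: the error of the partial traces.} Define
\[
\Delta:=\|(\omega_i-\sigma_i)_{i\le n}\|_\nu=\max_{G\in\cK(\nu)}\E Y_G,\qquad D(G):=\var Y_G-\var X_G .
\]
Let $Q_\omega$ be the form \eqref{eq:Q} with the exact partial traces of $\omega$ in place of their estimates. By \eqref{eq:acc}, $|Q(G)-Q_\omega(G)|\le\eta$ on $\cK(\nu)$. Put $h_i:=\frac12\tr[(\omega_i+\sigma_i)G_i]\in[-1,1]$. Expanding the two variances gives
\[
D(G)=Q_\omega(G)+\sum_i\tr[(\omega_i-\sigma_i)G_i^2]-2\sum_i\tr[(\omega_i-\sigma_i)h_iG_i].
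\]
The tuples $(G_i^2)$ and $(h_iG_i)$ both lie in $\cK(\nu)$, which is symmetric about zero. Hence
\begin{equation}\label{eq:DQ}
|D(G)-Q(G)|\le\eta+3\Delta\qquad\text{for all }G\in\cK(\nu).
\end{equation}

Apply Lemma \ref{lem:scalar}(ii) to a $G$ that attains $\Delta$, and use \eqref{eq:DQ} and \eqref{eq:round}. This gives
\[
\Delta^2\le12\eta\,(5000q+5\eta+3\Delta)+24\eta^2\tau^2 .
\]
Now $36\eta\Delta\le\Delta^2/2+648\eta^2$ and $\tau\ge128$. It follows that $\Delta^2\le120000\,\eta q+49\eta^2\tau^2$, and so
\begin{equation}\label{eq:Delta}
\Delta\le350\sqrt{\eta q}+7\eta\tau .
\end{equation}

\medskip
\textit{Step 4: parts (ii) and (iii).} If $q\le400\eta\tau^2$, then \eqref{eq:acc} and \eqref{eq:Delta} give
\[
\|\sigma-\nu\|_\nu\le\Delta+\eta\le7008\,\eta\tau\le10^6\,r(\eta).
\]
If $q>400\eta\tau^2$, then \eqref{eq:Delta} gives
\[
\eta+3\Delta\le1050\sqrt{\eta q}+22\eta\tau\le\Big(\frac{1050}{20\tau}+\frac{22}{400\tau}\Big)q\le\frac q2 .
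\]
By \eqref{eq:DQ}, $|D(H)|\ge q/2>200\eta\tau^2$. Lemma \ref{lem:scalar}(i) rules out the negative sign, so $D(H)>200\eta\tau^2$. Lemma \ref{lem:scalar}(iii) then yields
\[
\tr[\omega\,g(H-m)]=\E g(Y_H-c)\ge D(H)/2-4\eta\tau^2\ge8\eta\tau^2 .\qedhere
\]
\end{proof}

\subsubsection{Theorem \ref{thm:fixed}}

\begin{thm}\label{thm:fixed}
Let $\sigma\in\cD$ satisfy $\|\rho-\sigma^\otimes\|_1\le\eta\le1/12$. Run $\mathrm{Filter}(\eta)$ with failure probability $\delta/(3R)$ in each use of Steps 1, 2 and 4. With probability at least $1-\delta$, its output satisfies $\|\sigma-\nu\|_\nu\le10^6\,r(\eta)$.
\end{thm}

\begin{proof}
Write $K_t=F_t\cdots F_1$ and $p_t:=\tr(K_t\rho K_t^\dagger)$, and let $\omega^{(t)}$ be the filtered state. Consider the statement
\begin{equation}\label{eq:ind}
\tr[\sigma^\otimes(I-F_l)]\le s\eta^2\qquad\text{for }l=1,\ldots,t .
\end{equation}
It is vacuous for $t=0$. Suppose that it holds for some $t\le R$. Since $Rs\le1$, Lemma \ref{lem:union} gives $\|K_t\sigma^\otimes K_t^\dagger-\sigma^\otimes\|_1\le2\eta$. Since $\|K_t\|\le1$, we get $\|K_t\rho K_t^\dagger-\sigma^\otimes\|_1\le3\eta$. Taking traces and then normalising, we obtain
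\begin{equation}\label{eq:close}
p_t\ge1-3\eta\ge3/4,\qquad\|\omega^{(t)}-\sigma^\otimes\|_1\le6\eta .
\end{equation}

Let $t<R$. By \eqref{eq:close}, Lemma \ref{lem:sim} applies in pass $t$. Conditionally on the past, \eqref{eq:acc}, \eqref{eq:round} and (if Step 4 is reached) \eqref{eq:med} all hold except with probability $\delta/R$. We work on the event that no such failure occurs in any pass. This event has probability at least $1-\delta$.

If the procedure stops in pass $t$, Lemma \ref{lem:step}(ii) gives the conclusion. If it does not stop, then $I-F_{t+1}\preceq s\,g(H-m)$, and Lemma \ref{lem:step}(i) extends \eqref{eq:ind} to $t+1$. Moreover $\|H-m\|\le2n$, so $2s\,g(H-m)\preceq8\tau^{-2}I\preceq I$. We have $e^{-z}\le1-z/2$ for $0\le z\le1$. Hence Lemma \ref{lem:step}(iii) gives
\[
\frac{p_{t+1}}{p_t}=\tr\big[\omega^{(t)}e^{-2sg(H-m)}\big]\le1-s\tr\big[\omega^{(t)}g(H-m)\big]\le1-\frac{8\eta}{R}.
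\]

If none of the $R$ passes stopped, we would have $p_R\le e^{-8\eta}\le1-4\eta$. This contradicts \eqref{eq:close} at $t=R$. So the procedure stops in Step 3.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For every $\rho$, the procedure $\mathrm{Filter}(\eta_k)$ makes at most $n^2$ passes. By Lemma \ref{lem:sim} it uses $O(n^8d^8\eta_k^{-2}\log(nd/(\varepsilon\delta)))$ copies. Since $\eta_{\bar k}>\varepsilon/2$, summing over $k$ gives the stated total. The running time is polynomial by Lemmas \ref{lem:sim} and \ref{lem:round} and Assumption \ref{ass}(ii).

In part (i), let $\sigma\in\cC$ attain $\opt$. If $\opt>1/24$, the bound holds trivially for $C\ge24$. So in both parts we may assume that $\alpha\le1/24$ and $\|\rho-\sigma^\otimes\|_1\le2\alpha$. Let $k^*$ be the largest $k\le\bar k$ with $\eta_k\ge\|\rho-\sigma^\otimes\|_1$. Then $\eta_{k^*}\le4\alpha$, and so $r(\eta_{k^*})\le4r(\alpha)$.

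By Theorem \ref{thm:fixed} and a union bound over $k\le k^*$, we have $\Phi_{k^*}(\sigma)\le1$ with probability at least $1-\delta$. On this event $\phi_{k^*}\le2$. Hence $\hat k\ge k^*$ and $\Phi_{k^*}(\hat\sigma)\le\Phi_{\hat k}(\hat\sigma)\le2$. With $\nu:=\nu^{(k^*)}$, this gives
\[
\|\hat\sigma-\nu\|_\nu+\|\sigma-\nu\|_\nu\le3\cdot10^6\,r(\eta_{k^*})\le12\cdot10^6\,r(\alpha).
\]
In Setting (a), two applications of Lemma \ref{lem:ident} give $\frac12\|\hat\sigma^\otimes-\sigma^\otimes\|_1\le12\cdot10^6\,r(\alpha)$. Adding $\opt\le r(\alpha)$ proves part (i). In Setting (b), part (ii) follows from \eqref{eq:normb} and the bound $\log(e^e/\alpha)\le2\log(1/\alpha)$.

For part (iii), note that the data enter only through two kinds of numbers. The first are the coefficients $\tr(\rho K^\dagger OK)$, needed to within $\gamma=\eta_k/(12n^2d^2)$. Each is obtained from two queries of tolerance $\gamma/2$, because the Hermitian real and imaginary parts of $K^\dagger OK$ have norm at most one. The second are the probabilities $\Pb_\rho(H\le j)$, needed to within $1/6$. Each is one query to a spectral projection. There are $O(n^2d^4)$ queries per pass, and $\gamma/2\ge\varepsilon/(48n^2d^2)$ at every level.
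\end{proof}

\subsection{Proofs of Corollaries \ref{cor:class}--\ref{cor:chan}}

\begin{proof}
For Corollary \ref{cor:class}, let $\rho$ be the diagonal matrix with entries $P(x)$, and let $\cC$ consist of the diagonal tuples. A sample $x$ from $P$ specifies a basis state $|x_1\rangle\otimes\cdots\otimes|x_n\rangle$, and these states average to $\rho$. Measuring such a state site by site can be simulated classically in polynomial time. Trace distance between diagonal states is total variation distance, so Theorem \ref{thm:main}(i) applies.

For Corollary \ref{cor:batch}, let $\cC$ consist of the tuples with equal entries and apply Theorem \ref{thm:main}(ii).

For Corollary \ref{cor:chan}, let $\cC$ consist of the tuples in which every factor has partial trace $I/d_0$ on its reference system. These factors are exactly the Choi states of single site channels. Apply Theorem \ref{thm:main}(i).
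\end{proof}

\section{Auxiliary Lemmas}\label{sec:B}

\begin{lemma}[Bennett and Hoeffding]\label{lem:bennett}
Let $X$ be a sum of $n$ independent centred random variables, and let $y>0$.
\begin{enumerate}[(i)]
\item If each summand has modulus at most $c$ and $\var X\le v$, then $\Pb(|X|\ge y)\le2\,(ev/(cy))^{y/c}$.
\item If each summand lies in an interval of length $2n^{-1/2}$, then $\Pb(|X|\ge y)\le2e^{-y^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Theorems 2.9 and 2.8 of Boucheron, Lugosi and Massart (2013). For part (i), use the bound $(1+z)\log(1+z)-z\ge z\log(z/e)$ in Bennett's inequality.
\end{proof}

The next lemma is a version of the quantum union bound of Gao (2015) for positive contractions.

\begin{lemma}\label{lem:union}
Let $\theta$ be a state and $K=F_t\cdots F_1$, where $0\preceq F_l\preceq I$. Then
\[
\|K\theta K^\dagger-\theta\|_1\le2\Big(\sum_{l=1}^t\tr[\theta(I-F_l)]\Big)^{1/2}.
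\]
\end{lemma}

\begin{proof}
Let $\psi:=\theta^{1/2}$, $E_0:=0$ and $E_l:=\psi-F_l\cdots F_1\psi$. Then $E_l=(I-F_l)\psi+F_lE_{l-1}$. In an eigenbasis of $F_l$, each row of $E_l$ is a convex combination of the corresponding rows of $\psi$ and $E_{l-1}$. By convexity of the squared norm,
\[
\|E_l\|_2^2\le\tr[\psi^\dagger(I-F_l)\psi]+\tr[E_{l-1}^\dagger F_lE_{l-1}]\le\tr[\theta(I-F_l)]+\|E_{l-1}\|_2^2 .
\]
Finally, $\theta-K\theta K^\dagger=E_t\psi^\dagger+K\psi E_t^\dagger$, which has trace norm at most $2\|E_t\|_2$.
\end{proof}

The last lemma is the usual one-dimensional argument behind classical filtering, with the constants that we need.

\begin{lemma}\label{lem:scalar}
Let $\eta\le1/12$ and $\tau\ge1$. Let $X$ and $Y$ be bounded random variables whose laws are within total variation distance $3\eta$. Suppose that $\E X=0$ and $\E[X^2\mathbf 1\{|X|>\tau/2\}]\le\eta^2/4$. Put $D:=\var Y-\var X$. Then
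\begin{enumerate}[(i)]
\item $D\ge-2\eta\tau^2$;
\item $(\E Y)^2\le12\eta D+24\eta^2\tau^2$;
\item $\E g(Y-c)\ge D/2-4\eta\tau^2$ whenever $|c|\le\tau/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Couple $X$ and $Y$ so that $A:=\{X\ne Y\}$ has probability at most $3\eta$. Put $S_X:=\E[X^2\mathbf 1_A]$ and $S_Y:=\E[Y^2\mathbf 1_A]$. Then $S_X\le3\eta\tau^2/4+\eta^2/4\le\eta\tau^2$. Since $\E Y=\E[Y\mathbf 1_A]-\E[X\mathbf 1_A]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mean}
(\E Y)^2\le6\eta S_Y+6\eta^2\tau^2\le\tfrac12S_Y+\tfrac12\eta\tau^2 .
\end{equation}
Also $D=S_Y-S_X-(\E Y)^2$. Hence
\[
\tfrac12S_Y-\tfrac32\eta\tau^2\le D\le S_Y .
\]
The lower bound gives part (i). It also gives $S_Y\le2D+3\eta\tau^2$, and substituting this in \eqref{eq:mean} proves part (ii).

For part (iii), \eqref{eq:g} and the inequality $(y-c)^2\ge y^2/2-c^2$ give $g(y-c)\ge y^2/2-5\tau^2/4$. Since $g\ge0$,
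\[
\E g(Y-c)\ge\E[g(Y-c)\mathbf 1_A]\ge\tfrac12S_Y-\tfrac{15}4\eta\tau^2\ge\tfrac12D-4\eta\tau^2 .\qedhere
\]
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alon, N., and A. Naor (2006): ``Approximating the cut-norm via Grothendieck's inequality,'' \textit{SIAM Journal on Computing}, 35, 787--803.
\item Arulandu, A., I. Diakonikolas, D. Kane, and J. Li (2025): ``Agnostic product mixed state tomography via robust statistics,'' arXiv:2510.08472.
\item Arunachalam, S., A. B. Grilo, and H. Yuen (2020): ``Quantum statistical query learning,'' arXiv:2002.08240.
\item Avital, A., A. Kontorovich, R. Vershynin, and G. Zou (2026): ``Total variation distance between product distributions: an analytic proxy,'' arXiv:2609.21049.
\item B\u{a}descu, C., and R. O'Donnell (2021): ``Improved quantum data analysis,'' \textit{Proceedings of STOC}.
\item Bakshi, A., J. Bostanci, W. Kretschmer, Z. Landau, J. Li, A. Liu, R. O'Donnell, and E. Tang (2025): ``Learning the closest product state,'' \textit{Proceedings of STOC}, 1212--1221.
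\item Bao, Z., J. Helsen, and T. Nguyen (2026): ``Fully tolerant product state testing and closest product state learning,'' arXiv:2610.01979.
\item Boucheron, S., G. Lugosi, and P. Massart (2013): \textit{Concentration Inequalities}, Oxford University Press.
\item Chen, S., J. Li, and A. Moitra (2020): ``Efficiently learning structured distributions from untrusted batches,'' \textit{Proceedings of STOC}.
\item Diakonikolas, I., G. Kamath, D. Kane, J. Li, A. Moitra, and A. Stewart (2016): ``Robust estimators in high dimensions without the computational intractability,'' \textit{Proceedings of FOCS}.
\item Faehrmann, P. K., M. Steudtner, R. Kueng, M. Kieferov\'a, and J. Eisert (2022): ``Randomizing multi-product formulas for Hamiltonian simulation,'' \textit{Quantum}, 6, 806.
\item Gao, J. (2015): ``Quantum union bounds for sequential projective measurements,'' \textit{Physical Review A}, 92, 052331.
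\item Grewal, S., V. Iyer, W. Kretschmer, and D. Liang (2026): ``Agnostic tomography of stabilizer product states,'' \textit{Quantum}, 10, 2027.
\item Gr\"otschel, M., L. Lov\'asz, and A. Schrijver (1988): \textit{Geometric Algorithms and Combinatorial Optimization}, Springer.
\item Haagerup, U. (1985): ``The Grothendieck inequality for bilinear forms on $C^*$-algebras,'' \textit{Advances in Mathematics}, 56, 93--116.
\item He, K., D. Myrisiotis, J. Nie, and Z. Wan (2026): ``Approximating the trace distance between product quantum states,'' arXiv:2608.01841.
\item Jain, A., and A. Orlitsky (2020): ``Optimal robust learning of discrete distributions from batches,'' \textit{Proceedings of ICML}.
\item Kamath, G., M. Majid, A. Moitra, A. Mouzakis, and J. Ullman (2026): ``Efficient and optimal learning of discrete distributions with person-level privacy,'' arXiv:2610.31612.
\item Lepski, O. V. (1991): ``On a problem of adaptive estimation in Gaussian white noise,'' \textit{Theory of Probability and Its Applications}, 35, 454--466.
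\item Linton, O. B., and H. Tang (2022): ``Estimation of the Kronecker covariance model by quadratic form,'' \textit{Econometric Theory}, 38, 1014--1067.
\item Matthews, W., S. Wehner, and A. Winter (2009): ``Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding,'' \textit{Communications in Mathematical Physics}, 291, 813--843.
\item Naor, A., O. Regev, and T. Vidick (2014): ``Efficient rounding for the noncommutative Grothendieck inequality,'' \textit{Theory of Computing}, 10, 257--295.
\item Pisier, G. (1978): ``Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants,'' \textit{Journal of Functional Analysis}, 29, 397--415.
\item Qiao, M., and G. Valiant (2018): ``Learning discrete distributions from untrusted batches,'' \textit{Proceedings of ITCS}.
\item Zeng, P., J. Sun, and X. Yuan (2021): ``Universal quantum algorithmic cooling on a quantum computer,'' arXiv:2109.15304.
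\end{list}

\end{document}
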